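# Approximating $k$-connected $m$-dominating sets by hitting separators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Nutov's approximation theorem for minimum weight $k$-connected $m$-dominating sets with $m\ge k$. The proof also gives better ratios: $O(\log k\log n)$ in general graphs and $O(\log^2k)$ in unit disk graphs, for all $m\ge k$ and all node weights. We treat the problem as that of hitting every separator of the input graph $k$ times. In each of $k$ rounds we buy the lightest node outside the current solution and use it as a root. What remains of the round is to cover a single intersecting family of sets.

## 1. Introduction

Let $G=(V,E)$ be a simple graph with $n$ nodes and node weights $w\ge0$. A set $S\subseteq V$ is *$m$-dominating* if every node outside $S$ has at least $m$ neighbors in $S$. It is a *$(k,m)$-cds* if, in addition, $G[S]$ is $k$-connected, which includes the requirement $|S|>k$. The $(k,m)$-CDS problem asks for a $(k,m)$-cds of minimum weight.

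Throughout, $m\ge k\ge1$ and the instance is feasible. We write $H(j)=1+\frac12+\dots+\frac1j$. Logarithms in asymptotic bounds are taken to be at least 1.

### Previous results

Following work of Shi, Zhang, Mo and Du [11], Fukunaga [2] and Nutov [9], the best ratios I know of are those in the main theorem of Nutov [10].

| Instances | Nutov [10] | This paper |
|---|---|---|
| General graphs | $O(k\log n)$ | $O(\log k\log n)$ |
| Unit disk graphs | $\min\{\frac m{m-k},k^{2/3}\}\cdot O(\log^2k)$ | $O(\log^2k)$ |
| Unit disk graphs, unit weights | $\min\{\frac m{m-k},\sqrt k\}\cdot O(\log^2k)$ | $O(\log^2k)$ |

The table quotes the arXiv and conference versions of [10]. In place of $\frac m{m-k}$, the journal version has $\frac{m^2}{(m-k+1)^2}$ in the second row and $\frac m{m-k+1}$ in the third.

The proof in [10] builds on many earlier results:

- For general graphs, it uses an algorithm for independence-free rooted connectivity instances, a submodular covering algorithm for centered instances, and Mader's critical cycle theorem.
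- For unit disk graphs, it uses a decomposition of biset families into uncrossable ones, a theorem on choosing few roots, a lemma of Jordán, a theorem on bounded-degree spanning subgraphs, and Fukunaga's primal–dual algorithm.

### What is new

**Theorem 1.** *For $m\ge k$, $(k,m)$-CDS admits approximation ratio $O(\log k\log n)$ in general graphs and $O(\log^2k)$ in unit disk graphs.*

This implies all three bounds of [10], in every version. The same ratios hold for node-weighted Subset $k$-Connectivity with a $k$-dominating set of terminals, which is the second theorem of [10].

The proof uses none of the results listed above. Apart from algorithms for shortest paths and minimum cuts, it uses only the following known fact about domination. The algorithm of [10] starts from the same fact.

**Fact.** *The minimum weight $m$-dominating set problem admits ratio $O(\log n)$ in general graphs, by the greedy algorithm for submodular cover [12]. It admits ratio $O(1)$ in unit disk graphs [2, §5.1].*

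Every later step is deterministic and needs no disk representation.

The main simplification is to work with separators of the whole graph $G$, and to choose the root *outside* the current solution. Buying this one cheap node deals with every deficient separator that contains it. Every other deficient separator cuts some set of nodes off from it. So one root per round suffices, and ordinary sets replace bisets.

Several ingredients are known, although I prove everything that is used. For $k=1$, the separator viewpoint appears in Kanté, Limouzy, Mary and Nourine [5]. The harmonic sum over rounds is due to Goemans et al. [3]. The covering algorithms in Lemmas 5 and 6 adapt known ones and are credited where they appear.

Sections 2–4 prove the result for general graphs, and Section 5 treats unit disk graphs.

## 2. Hitting separators

Let $N(A)$ be the set of nodes outside $A$ that have a neighbor in $A$, and let $N[A]=A\cup N(A)$. A *separator* is a set $Z\subseteq V$ such that $G-Z$ has at least two components. Call a set *$j$-blocking* if it contains at least $j$ nodes of every separator.

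**Lemma 2.**

(a) *Let $T\subseteq O\subseteq V$, where $T$ is $k$-dominating and $G[O]$ has $k$ internally disjoint paths between any two nodes of $T$. Then $O$ is $k$-blocking. In particular, every $(k,m)$-cds is $k$-blocking.*

(b) *If $S$ is $k$-blocking and $|S|>k$, then $G[S]$ is $k$-connected.*

*Proof.* (a) Suppose $|Z\cap O|<k$. Any two nodes of $T\setminus Z$ are connected in $G-Z$, and every other node of $G-Z$ has a neighbor in $T\setminus Z$. So $Z$ is not a separator.

(b) If deleting $C\subseteq S$ disconnects $G[S]$, then $C\cup(V\setminus S)$ is a separator of $G$. Hence $|C|\ge k$. ∎

**Proposition 3 (one round).** *Let $0\le\ell<k$, and let $T$ be $k$-dominating and $\ell$-blocking, with $|T|>k$. In polynomial time one can find $S$ such that $T\cup S$ is $(\ell+1)$-blocking and*
$$w(S)\le\beta\,\frac{w(O\setminus T)}{k-\ell}\qquad\text{for every $k$-blocking set }O.$$
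*Here $\beta=1+4H(n)$ in general graphs, and $\beta=O(\log k)$ in unit disk graphs.*

*Proof of Theorem 1 from Proposition 3.* Let $O$ be an optimal solution. It is $k$-blocking by Lemma 2(a). Compute an $m$-dominating set $T$ using the Fact. Since $O$ is $m$-dominating, $w(T)\le\alpha\,w(O)$, where $\alpha$ is the ratio in the Fact.

We have $|T|\ge k$. If $|T|=k$, add to $T$ the lightest node outside it. This costs at most $w(O)$, because $|O|>k$.

Now apply Proposition 3 for $\ell=0,\dots,k-1$, each time replacing $T$ by $T\cup S$. Supersets of $m$-dominating sets are $m$-dominating, so by Lemma 2(b) the final set is a $(k,m)$-cds. Its weight is at most $(\alpha+1+\beta H(k))\,w(O)$. ∎

In Subset $k$-Connectivity with $k$-dominating terminals, $T$ is given and we seek the lightest $O$ as in Lemma 2(a). Unless $|T|=1$, which is trivial, this $O$ has more than $k$ nodes. The same argument therefore gives ratio $O(\beta\log k)$.

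The rest of the paper proves Proposition 3.

## 3. One root suffices

Fix $T$, $\ell$ and $O$ as in Proposition 3, and put
$$\lambda=k-\ell,\qquad \tau=w(O\setminus T)/\lambda .$$
The set $O$ is used only in the analysis.

Call a separator *tight* if it contains exactly $\ell$ nodes of $T$. We need a set $S\subseteq V\setminus T$ that meets every tight separator. By Lemma 2 with $\ell+1$ in place of $k$, there is no tight separator if and only if $G[T]$ is $(\ell+1)$-connected. In that case we return $S=\emptyset$.

Otherwise, **buy a lightest node $r$ of $V\setminus T$.** Every tight separator contains at least $\lambda$ nodes of $O\setminus T$, so
$$w(r)\le\tau. \tag{1}$$

Let $f(A)=|N(A)\cap T|$. If $A\neq\emptyset$ and $r\notin N[A]$, then $N(A)$ separates $A$ from $r$. Hence
$$f(A)\ge\ell\qquad\text{whenever }A\ne\emptyset\text{ and }r\notin N[A]. \tag{2}$$
Define
$$\mathcal F=\{A\subseteq V:\ A\ne\emptyset,\ r\notin N[A],\ f(A)=\ell\}.$$

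A node $v\notin T$ *covers* $A$ if $v\in N(A)$. A subset of $V\setminus T$ is a *$j$-cover* of a family if each member is covered by at least $j$ of its nodes. A *cover* is a 1-cover. For $A\in\mathcal F$ the separator $N(A)$ is tight, so $O\setminus T$ is a $\lambda$-cover of $\mathcal F$.

**It suffices to add a cover of $\mathcal F$ to $r$.** Indeed, let $Z$ be a tight separator with $r\notin Z$, and let $A$ be a component of $G-Z$ that does not contain $r$. Then $N(A)\subseteq Z$, so $A\in\mathcal F$ by (2). Any node covering $A$ lies in $Z$.

We will also need certain subfamilies of $\mathcal F$. An *arc* is an ordered pair $(v,u)$ with $uv\in E$ and $v\notin T$. Its *tail* is $v$ and its *head* is $u$. It *enters* $A$ if $u\in A$ and $v\notin A$. A *residual family* is a family of the form
$$\mathcal F(U,J)=\{A\in\mathcal F:\ A\subseteq U,\ \text{no arc of $J$ enters }A\},$$
where $U\subseteq V$ and $J$ is a set of arcs. Removing the members covered by a node $v$ leaves a residual family: add to $J$ all arcs with tail $v$.

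**Lemma 4.** *Every residual family is intersecting: if two members $A,B$ meet, then $A\cap B$ and $A\cup B$ are members. Given a node $s$, one can find in polynomial time the smallest member containing $s$, or determine that no member contains $s$.*

*Proof.* The function $f(A)=|N[A]\cap T|-|A\cap T|$ is a coverage function minus a modular function, so it is submodular. Thus
$$f(A\cap B)+f(A\cup B)\le f(A)+f(B)=2\ell.$$
Inequality (2) applies to both $A\cap B$ and $A\cup B$, so both are in $\mathcal F$. Both lie in $U$, and an arc entering either of them enters $A$ or $B$. This proves the first claim.

The second claim is a standard minimum cut computation. We may assume $s\ne r$. Build a network with two nodes $u,u'$ for each $u\in V$, and with these links:

- $u'\to u$ of capacity 1, for each $u\in T$;
- $u\to v'$ of infinite capacity, whenever $u$ and $v$ are adjacent;
- $u\to v$ of infinite capacity, for each $(v,u)\in J$;
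- $r'\to r$ of infinite capacity.

A set $A$ is the unprimed part of the source side of a finite $s$–$r$ cut exactly when $s\in A$, $r\notin N[A]$, and no arc of $J$ enters $A$. The cheapest such cut has capacity $f(A)$. So if the minimum cut has capacity $\ell$, its smallest source side gives the smallest member of $\mathcal F(V,J)$ containing $s$. Return this set if it lies in $U$. In all other cases no member contains $s$. ∎

The inclusion-minimal members of a residual family are its *cores*. By Lemma 4 they can be found in polynomial time, and a core is contained in every member that it meets. In particular, the cores are pairwise disjoint.

## 4. General graphs

The next lemma is a version of the spider algorithm of Klein and Ravi [6], with a dual analysis in the spirit of Guha, Moss, Naor and Schieber [4]. Nutov [8] gave a related greedy algorithm for minimum power covers of intersecting families. Considering members that contain only one core is an idea used by Kortsarz and Nutov [7].

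**Lemma 5.** *Let $\mathcal G$ be a residual family with $c$ cores that has a $\lambda$-cover $R$. In polynomial time, without knowing $R$, one can find a cover of $\mathcal G$ of weight at most $4H(c)\,w(R)/\lambda$.*

*Proof.* Assume $c\ge1$. Let $M(v)$ be the smallest member of $\mathcal G$ containing $v$, if there is one. Say that a core $X$ *owns* $v$ if $M(v)$ exists and $X$ is the only core contained in $M(v)$. Each node has at most one owner.

An *$X$-path to $v$* is a sequence $v_1,\dots,v_p=v$ of nodes outside $T$ such that

- $v_1\in N(X)$, and
- for each $i<p$, the core $X$ owns $v_i$ and $v_{i+1}\in N(M(v_i))$.

Its length is $w(v_1)+\dots+w(v_{p-1})$. Let $d_X(v)$ be the minimum length of an $X$-path to $v$, or $\infty$ if there is none.

A *spider* consists of a node $v\notin T$, a nonempty set $I$ of cores that do not own $v$, and a shortest $X$-path to $v$ for each $X\in I$. Its *cost* is $w(v)+\sum_{X\in I}d_X(v)$, which bounds the total weight of its nodes. Its *density* is its cost divided by $|I|$. A spider of minimum density can be found by computing shortest paths and then sorting the values $d_X(v)$ for each $v$.

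*Claim 1. Removing the members covered by the nodes of a spider leaves at most $c-|I|/2$ cores.*

Let $A$ be an uncovered member containing some $X\in I$, and let $v_1,\dots,v_p$ be the spider's $X$-path. Since $v_1\in N(X)$ does not cover $A$, we have $v_1\in A$, and hence $M(v_1)\subseteq A$. Repeating this along the path gives $M(v_p)\subseteq A$. As $X$ does not own $v_p$, the set $A$ contains a core other than $X$.

So each new core contains either an old core outside $I$ or two old cores in $I$. The new cores are disjoint, which proves the claim.

*Claim 2. Some spider has density at most $2w(R)/(\lambda c)$.*

It suffices to show that $\lambda c\rho\le2w(R)$ for every $\rho\ge0$ such that no spider has density below $\rho$. For each core $X$ and each time $t\in[0,\rho]$, let
$$A_X(t)=X\cup\bigcup\{M(u):\ u\notin T,\ X\text{ owns }u,\ d_X(u)+w(u)\le t\}.$$
This is a union of members containing $X$, so it is a member. It is therefore covered by at least $\lambda$ nodes of $R$.

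Fix $v\in R$. If $v$ covers $A_X(t)$, then $v\in N(X)$ or $v\in N(M(u))$ for one of the nodes $u$ above. In either case $d_X(v)\le t$. We bound the amount of time during which $v$ covers $A_X(t)$.

- If $X$ owns $v$, then $v\in A_X(t)$ once $t\ge d_X(v)+w(v)$. So the time is at most $w(v)$.
- For any other core the time is at most $\max\{0,\rho-d_X(v)\}$. These quantities sum to at most $w(v)$. Otherwise $v$ and the cores with a positive term would form a spider of density below $\rho$.

Summing over all cores and all $v\in R$ gives $\lambda c\rho\le2w(R)$, as required.

The algorithm buys the nodes of a spider of minimum density, removes the covered members, and repeats. Suppose a step reduces the number of cores from $a$ to $b$. By the two claims, $b<a$ and the step costs at most
$$2(a-b)\cdot\frac{2w(R)}{\lambda a}\le\frac{4w(R)}\lambda\,\bigl(H(a)-H(b)\bigr).$$
These bounds telescope. ∎

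Apply Lemma 5 to $\mathcal F$ with $R=O\setminus T$, and add $r$. By (1), the total weight is at most $(1+4H(n))\tau$. **This proves Proposition 3, and Theorem 1, for general graphs.**

## 5. Unit disk graphs

We first cover the members of $\mathcal F$ of small diameter, by applying Lemma 5 locally. After that, each node will be adjacent to only a constant number of disjoint uncovered members, and the next lemma covers what is left.

The lemma holds in any graph. Its algorithm is Frank's two-phase method for covering an intersecting family by arcs [1].

**Lemma 6.** *Let $\mathcal G$ be a residual family that has a $\lambda$-cover $R$. Suppose that no node covers more than $D$ pairwise disjoint members of $\mathcal G$. In polynomial time, without knowing $R$, one can find a cover of $\mathcal G$ of weight at most $D\,w(R)/\lambda$.*

*Proof.* Give each arc an initial *slack* equal to the weight of its tail. For $i=1,2,\dots$, as long as some member is entered by none of $e_1,\dots,e_{i-1}$, do the following:

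1. Let $X_i$ be a minimal such member.
2. Let $e_i$ be an arc of least slack entering $X_i$, and let $y_i$ be its slack.
3. Subtract $y_i$ from the slack of every arc entering $X_i$.

Then examine the chosen arcs in reverse order, and delete an arc if the remaining ones still enter every member. Let $K$ be the set of surviving arcs. Their tails form a cover $S$, which we return.

By construction, every arc $e$ with tail $v$ satisfies
$$\sum_{i:\ e\text{ enters }X_i}y_i\le w(v),\qquad\text{with equality if }e\in K. \tag{3}$$
Also, $X_i$ is a core of a residual family, so:

$(*)$ If a member meets $X_i$ and is entered by none of $e_1,\dots,e_{i-1}$, then it contains $X_i$.

*Each $X_i$ is entered by only one arc of $K$.* Suppose that distinct $e_a,e_b\in K$ enter $X_i$. Then $a,b\ge i$. Since $e_a$ was not deleted, some member $A_a$ is entered by $e_a$ and by no other arc of $K\cup\{e_1,\dots,e_{a-1}\}$. It meets $X_i$ in the head of $e_a$, so $X_i\subseteq A_a$ by $(*)$. Define $A_b\supseteq X_i$ in the same way.

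The head of $e_a$ lies in $A_b$, but $e_a$ does not enter $A_b$. So its tail lies in $A_b$. Likewise the tail of $e_b$ lies in $A_a$. Hence no arc of $K$ enters the member $A_a\cup A_b$, a contradiction.

Summing (3) over $K$ now gives $w(S)\le\sum_iy_i$.

*Bounding $\sum_i y_i$.* Fix $v\in R$. By $(*)$, any two of the sets $X_i$ are nested or disjoint. So among those covered by $v$, the minimal ones are disjoint, and there are at most $D$ of them. Choose one arc from $v$ into each. Every $X_i$ covered by $v$ is entered by one of these arcs, so (3) gives
$$\sum_{i:\ v\text{ covers }X_i}y_i\le D\,w(v).$$
Summing over $v\in R$ yields $\lambda\sum_iy_i\le D\,w(R)$. ∎

Now let $G$ be a unit disk graph, and let $B_j(v)$ be the set of nodes at graph distance at most $j$ from $v$. We use just one geometric property.

**(G)** Every ball $B_4(v)$ is a union of at most $q=144$ cliques. In particular, an independent set has at most $q$ nodes in it.

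Indeed, the ball lies in a square of side 8. This square splits into 144 squares of side $2/3$, each of diameter less than 1.

We also use one consequence of domination.

**(D)** If $u\in A\in\mathcal F$, then $|N[u]\cap T|\ge\ell+1$. Consequently, $N[u]$ contains a node of $A\cap T$.

For $u\notin T$, the inequality holds because $T$ is $k$-dominating. For $u\in T$, apply (2) to $\{u\}$ and count $u$ itself. The consequence follows from $N[u]\subseteq A\cup N(A)$ and $f(A)=\ell$.

### Step 1: cover the local members

Take a maximal independent set $P$ of $G$. For each $z\in P$, use Lemma 5 to cover
$$\mathcal F_z=\{A\in\mathcal F:\ A\subseteq B_3(z)\}.$$
Let $S_1$ be the union of these covers.

The family $\mathcal F_z$ has at most $qk$ cores. To see this, use (D) to choose a node of $T$ in each core. If a clique contains $j$ of the chosen nodes, then $j-1$ of them lie in $N(X)$, where $X$ is the core of the remaining one. Thus $j\le\ell+1\le k$, and (G) gives the bound.

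The set $(O\setminus T)\cap B_4(z)$ is a $\lambda$-cover of $\mathcal F_z$. By (G), each node lies in $B_4(z)$ for at most $q$ nodes $z\in P$. Therefore
$$w(S_1)\le4qH(qk)\,\tau. \tag{4}$$

Let $\mathcal G$ be the residual family of members of $\mathcal F$ not covered by $S_1$. We claim that
$$|A\cap T|>\ell\qquad\text{for all }A\in\mathcal G. \tag{5}$$
Otherwise $|N[A]\cap T|\le2\ell$. By (D), any two nodes of $A$ then have intersecting closed neighborhoods, so $A\subseteq B_2(u)$ for any $u\in A$. Some $z\in P$ lies in $N[u]$. Hence $A\in\mathcal F_z$, and $A$ is covered by $S_1$, a contradiction.

### Step 2: cover the rest

**Lemma 7.** *No node covers more than $q(q+1)$ pairwise disjoint members of $\mathcal G$.*

*Proof.* We first show that a node $t\in T$ lies in $N(A)$ for at most $q$ pairwise disjoint members $A\in\mathcal G$. Suppose there are $p$ such members, and choose $p$ of least total size. If no edge joins two of them, then $t$ has $p$ independent neighbors, and $p\le q$ by (G).

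So suppose an edge joins two of them, $A$ and $B$. We apply the standard uncrossing (cf. [2, Lemma 2]). The sets
$$A'=A\setminus N(B),\qquad B'=B\setminus N(A)$$
are proper subsets of $A$ and $B$. They are nonempty by (5), since $f(A)=f(B)=\ell$. Moreover,
$$N(A')\subseteq Z_A:=(N(A)\setminus B)\cup(N(B)\cap A),$$
$$N(B')\subseteq Z_B:=(N(B)\setminus A)\cup(N(A)\cap B).$$
Together with (2), this gives
$$2\ell\le f(A')+f(B')\le|Z_A\cap T|+|Z_B\cap T|=f(A)+f(B)=2\ell.$$
So $f(A')=f(B')=\ell$, and
$$N(A')\cap T=Z_A\cap T,\qquad N(B')\cap T=Z_B\cap T.$$
Both $Z_A$ and $Z_B$ avoid $S_1$, so $A',B'\in\mathcal G$. Both contain $t$, so $t\in N(A')\cap N(B')$. Replacing $A,B$ by $A',B'$ contradicts the choice of least total size.

Now let $v$ cover pairwise disjoint members $A_1,\dots,A_p$ of $\mathcal G$. By (D), each $A_i$ contains a node $t_i\in T\cap B_2(v)$. If a clique contains $j$ of these nodes, then any one of them lies in $N(A_i)$ for the $j-1$ other sets. By the first part, $j\le q+1$. Hence $p\le q(q+1)$ by (G). ∎

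By Lemmas 6 and 7, with $R=O\setminus T$, we find a cover $S_2$ of $\mathcal G$ of weight at most $q(q+1)\tau$. Then $S_1\cup S_2$ covers $\mathcal F$, so $S=\{r\}\cup S_1\cup S_2$ meets every tight separator. By (1) and (4),
$$w(S)\le\bigl(1+4qH(qk)+q(q+1)\bigr)\,\tau=O(\log k)\cdot\tau .$$
This proves Proposition 3 for unit disk graphs and completes the proof of Theorem 1. ∎
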